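\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}

\title{Unbounded Negativity on the Plane Blown Up at Ten Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every odd characteristic, we construct a blow-up of the projective plane at ten points, infinitely near points allowed, that contains smooth rational curves of arbitrarily negative self-intersection. Blow-ups at nine or fewer points have bounded negativity, so this determines exactly the Picard numbers for which bounded negativity can fail on a rational surface. The earlier examples of Cheng and van Dobben de Bruyn use at least sixteen points. Our surface resolves the quotient of a conic bundle by the Klein four-group, and the negative curves are sections of an isotrivial fibration of genus two.
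\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A smooth projective surface has \emph{bounded negativity} if the self-intersection numbers of its integral curves are bounded below. The bounded negativity conjecture predicts that every complex surface has this property; see \cite{BHK}. In positive characteristic it has long been known to fail on the square of a curve of genus at least two over a finite field, because of the graphs of the powers of Frobenius \cite[Exercise V.1.10]{Hartshorne}.

A basic test case is that of the blow-ups of $\P^2$ at $n$ points, where we always allow points to be infinitely near. For $n\leq 9$ the anticanonical class is effective, and bounded negativity holds in every characteristic. Cheng and van Dobben de Bruyn \cite{CvDdB} discovered that it can fail for larger $n$. Their surfaces are blow-ups at $m^2$ points, for $m\geq 4$ prime to the characteristic, so the smallest has $n=16$ and exists in odd characteristic. This leaves the problem of locating the first failure in the range $10\leq n\leq 16$, which to our knowledge has remained open.

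We show that the failure occurs as soon as the anticanonical argument stops applying.

\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p>2$. Set $c=1$ if $p\geq 5$ and $c=3$ if $p=3$. There is a blow-up $X$ of $\P^2_k$ at ten points that contains, for every power $q$ of $p^4$, a smooth rational curve $\Sigma_q$ with
\[
\Sigma_q^2=-2-\frac{c\,(q-1)}{8}.
\]
Consequently, all blow-ups of $\P^2_k$ at $n$ points have bounded negativity if and only if $n\leq 9$, and all smooth projective rational surfaces over $k$ of Picard number $\rho$ have bounded negativity if and only if $\rho\leq 10$.
\end{theorem}

For $p\geq 5$ the ten points can be listed independently of $p$ (Proposition~\ref{prop:points}):
\begin{itemize}
\item the point $O=[0:0:1]$, and the direction of the line $x_0=0$ at $O$;
\item the three points $[1:\omega:0]$ with $\omega^3=1$, and at each of them the direction of the line joining it to $O$;
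\item the two points $[1:0:\eta]$ with $3\eta^2+2\eta+3=0$.
\end{itemize}

\begin{remark}
That Frobenius produces infinitely many sections of a suitable isotrivial fibration is classical \cite{Samuel}, and it is also the mechanism behind \cite{CvDdB}; see Example~\ref{ex:fermat}. Genus-two fibrations on rational surfaces of small Picard number were studied by Kitagawa \cite{Kitagawa}. What is new here is a fibration of Picard number eleven that is isotrivial and has a nonconstant section. Nothing similar can happen over the complex numbers, where curves of bounded geometric genus have bounded negativity \cite{Hao}. We do not determine the threshold in characteristic two, nor whether the ten points can be taken to be distinct points of the plane.
\end{remark}

The proof of Theorem~\ref{thm:main} has three steps. We first pull back two lines along the map $\P^2\to\P^2$ that squares each coordinate. This gives two conics, each with an action of the Klein four-group $V$. On their product we write down an invariant curve of bidegree $(6,2)$ whose sextic fibers are all projectively equivalent, with four exceptions.

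Next we take the double cover $Y$ branched along this curve. It is both a conic bundle and an isotrivial fibration of genus two, and $K_Y^2=-4$. The group $V$ acts on $Y$ with isolated fixed points, so passing to the quotient divides $K^2$ by four. The minimal resolution $X$ of $Y/V$ is therefore a rational surface with $K_X^2=-1$. Finally, the diagonal of the product of the conics lifts to a section of the genus-two fibration on $X$, and a height computation gives the self-intersections of its images under Frobenius.

\section{Bounded negativity and Frobenius}\label{sec:background}

Throughout, $k$ is algebraically closed of characteristic $p>2$. This section records two standard facts in the form in which we use them.

\subsection{Rational surfaces of small Picard number}

The following lemma gives the positive half of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:nine}
A smooth projective rational surface $S$ of Picard number $\rho\leq 10$ has bounded negativity.
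\end{lemma}

\begin{proof}
We have $K_S^2=10-\rho\geq 0$ and $h^2(-K_S)=h^0(2K_S)=0$, so Riemann--Roch gives an effective divisor $A\in|-K_S|$. An integral curve $Z$ that is not one of the finitely many components of $A$ satisfies $Z^2=2p_a(Z)-2+A\cdot Z\geq -2$.
\end{proof}

In the other direction, if a surface does not have bounded negativity, then neither does any of its blow-ups, since taking strict transforms does not increase self-intersection.

\subsection{Frobenius on a twisted curve}

Let $C$ be the smooth projective curve of genus two with affine equation $y^2=x^5-x$. Its branch points form the set
\[
\Omega=\{0,\infty\}\cup\mu_4\subseteq\P^1(\F_{p^2}).
\]
For a power $q$ of $p$, write $\phi_q\colon C\to C$ for the morphism $(x,y)\mapsto(x^q,y^q)$.

\begin{lemma}\label{lem:frobenius}
Let $M$ be a field containing $k$, let $D$ be a curve over $M$, and let $\theta\colon D_L\to C_L$ be an isomorphism over a finite Galois extension $L/M$. If $P\in D(M)$ and $q$ is a power of $p^4$, then
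\[
P_q:=\theta^{-1}\phi_q\theta(P)
\]
also lies in $D(M)$.
\end{lemma}

\begin{proof}
An automorphism of $C_L$ induces an automorphism of $\P^1$ that permutes $\Omega$, and the latter is therefore defined over $\F_{p^2}$. Lifting it to $C$ requires only the square root of an element of $\F_{p^2}$. Hence every automorphism of $C_L$ is defined over $\F_{p^4}$ and commutes with $\phi_q$. For $g\in\mathrm{Gal}(L/M)$ we have ${}^g\theta=\alpha\theta$ for some such automorphism $\alpha$, so
\[
{}^gP_q=\theta^{-1}\alpha^{-1}\phi_q\alpha\theta(P)=P_q.\qedhere
\]
\end{proof}

\begin{example}\label{ex:fermat}
The surfaces of \cite{CvDdB} illustrate the same principle with a Fermat curve in place of $C$. The pencil
\[
\alpha_0x_0^m+\alpha_1x_1^m+\alpha_2x_2^m=0,\qquad \alpha_0+\alpha_1+\alpha_2=0,
\]
has $m^2$ base points, and its generic member is a twist of the Fermat curve of degree $m$. When $q=dm+1$, Frobenius carries the point $[1:1:1]$ of this twist to $[\alpha_0^d:\alpha_1^d:\alpha_2^d]$. On the blow-up of the base points, the corresponding section has self-intersection $d(3-m)-1$, which is unbounded for $m\geq4$.
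\end{example}

To imitate this example with only ten points, we need a much more economical isotrivial fibration. We begin with its branch curve.

\section{The branch curve and its sextic fibers}\label{sec:branch}

The branch curve is built from the following data. Square roots of power series with constant term $1$ are always taken with constant term $1$.

\begin{definition}\label{def:admissible}
An {\bf admissible datum} consists of distinct elements $a_1,a_2,a_3\in k$, distinct elements $b_1,b_2,b_3\in k$, nonzero elements $r_1,r_2,r_3\in k$, and polynomials $\ell_1,\ell_2,\ell_3\in k[u]$ of degree at most one, subject to three conditions.
\begin{enumerate}
\item[(A1)] The vectors $(r_i^2)_i$ and $(r_i^2a_i)_i$ lie in the span of $(1,1,1)$ and $(b_i)_i$.
\item[(A2)] For the power series
\[
w(u,v)=\sum_{i=1}^3\ell_i(u)\sqrt{1-a_iu}\,\sqrt{1-b_iv},
\]
the series $w(u,0)$ has order exactly $5$, and $\frac{\partial w}{\partial v}(u,0)$ has order exactly $1$.
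\item[(A3)] We have $\sum_i r_i(1-a_iu)\ell_i(u)=\lambda(u)^2$ for a nonzero $\lambda\in k[u]$.
\end{enumerate}
\end{definition}

\subsection{Existence of admissible data}

We use one datum for $p\geq5$ and another for $p=3$.

\begin{lemma}\label{lem:data}
The following data are admissible.
\begin{enumerate}
\item For $p\geq5$: the $a_i$ are the cube roots of unity, and
\[
b_i=a_i,\qquad r_i=1,\qquad \ell_i=a_i(4-a_iu).
\]
\item For $p=3$: the $a_i$ are the roots of $z^3-z-1$, and
\[
b_i=a_i^2,\qquad r_i=a_i^6,\qquad \ell_i=a_i(1-a_iu)-u.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $p\geq 5$. Condition (A1) is clear. We have
\[
(4-u)\sqrt{1-u}=4-3u-\tfrac18u^3-\tfrac3{32}u^4-\tfrac9{128}u^5+\cdots.
\]
Summing over the cube roots of unity shows that $w$ is three times the sum of those terms of $(4-u)\sqrt{1-u}\sqrt{1-v}$ whose total degree is congruent to $2$ modulo $3$. Thus
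\begin{equation}\label{eq:quadratic}
w(u,v)=\tfrac92uv-\tfrac32v^2+(\text{terms of degree}\geq5),\qquad w(u,0)=-\tfrac{27}{128}u^5+\cdots,
\end{equation}
which gives (A2). For (A3), we compute $\sum_i a_i(1-a_iu)(4-a_iu)=3u^2$.

Suppose now that $p=3$. The $a_i$ are conjugate elements of $\F_{27}$ of norm $a_i^{13}=1$. Hence $r_i^2=a_i^{-1}=b_i-1$ and $r_i^2a_i=1$. This proves (A1) and shows that the $b_i$ are distinct. The power sums $\pi_j=\sum_i a_i^j$ satisfy $\pi_{j+3}=\pi_{j+1}+\pi_j$, and
\[
(\pi_0,\ldots,\pi_9)=(0,0,-1,0,-1,-1,-1,1,1,0).
\]
In characteristic three we have $\sqrt{1-z}=1+z+z^2-z^3-z^4+\cdots$, and the cube of this series is $1+z^3+O(z^6)$. Using $a_i^4-a_i^2=a_i$, we obtain
\[
\ell_i(u)\sqrt{1-a_iu}=a_i-u-a_iu^2+a_iu^3+a_i^3u^4+a_i^4u^5+O(u^6).
\]
Summing over $i$ gives $w(u,0)=-u^5+\cdots$. Summing with weights $a_i^2$ gives $\frac{\partial w}{\partial v}(u,0)=\pi_3-\pi_2u+\cdots=u+\cdots$. This is (A2). Finally,
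\[
\sum_i r_i(1-a_iu)\ell_i(u)=\pi_7-(2\pi_8+\pi_6)u+(\pi_9+\pi_7)u^2=(1+u)^2,
\]
which is (A3).
\end{proof}

For the rest of the paper we fix the datum of Lemma~\ref{lem:data}.

\subsection{The branch curve}

Consider the line in $\P^2$ through $[1:1:1]$ and $[a_1:a_2:a_3]$. Its preimage under the coordinatewise squaring map is a diagonal conic, which is smooth because the $a_i$ are distinct. We parametrize this conic by quadratic forms $\sigma_1,\sigma_2,\sigma_3$ in $s=(s_0,s_1)$ that are nonzero multiples of
\[
s_0^2+s_1^2,\qquad s_0^2-s_1^2,\qquad s_0s_1,
\]
respectively. By (A1), the forms $\tau_i(t)=r_i\sigma_i(t)$ in $t=(t_0,t_1)$ parametrize the conic obtained in the same way from the $b_i$. There are unique quartic forms $u_0,u_1$ in $s$ and $v_0,v_1$ in $t$ with
\[
\sigma_i^2=u_0-a_iu_1,\qquad \tau_i^2=v_0-b_iv_1\qquad(i=1,2,3).
\]
We set $u=u_1/u_0$ and $v=v_1/v_0$.

Let $Q\subseteq \mathrm{SL}_2(k)$ be the quaternion group generated by
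\[
(s_0,s_1)\mapsto(\sqrt{-1}\,s_0,-\sqrt{-1}\,s_1)\quad\text{and}\quad(s_0,s_1)\mapsto(s_1,-s_0),
\]
and let it act on $s$ and $t$ simultaneously. Its generators multiply $(\sigma_1,\sigma_2,\sigma_3)$ by the signs $(-,-,+)$ and $(+,-,-)$. Hence the four quartic forms are $Q$-invariant, and $u\colon\P^1_s\to\P^1_u$ and $v\colon\P^1_t\to\P^1_v$ are the quotients by the Klein four-group $V=Q/\{\pm1\}$.

The {\bf branch form} is the $Q$-invariant form of bidegree $(6,2)$ given by
\[
W(s,t)=\sum_{i=1}^3 u_0\,\ell_i(u_1/u_0)\,\sigma_i(s)\,\tau_i(t).
\]
By (A3), its restriction to the diagonal is the square of a nonzero $Q$-invariant quartic form:
\begin{equation}\label{eq:diagonal}
W(s,s)=\Lambda(s)^2,\qquad \Lambda=u_0\,\lambda(u_1/u_0).
\end{equation}

Let $s_*\in\P^1_s$ and $t_*\in\P^1_t$ be the points that the two parametrizations send to $[1:1:1]$. Each has trivial stabilizer in $V$. The functions $u$ and $v$ are local parameters at $(s_*,t_*)$, and in the completed local ring at this point $W$ is a unit multiple of $w(u,v)$.

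\begin{proposition}\label{prop:branch}
The branch form has the following properties.
\begin{enumerate}
\item The sextic $W(\cdot,t)$ has six distinct roots for every $t$ outside the orbit $Vt_*$.
\item The curve $W=0$ has exactly four singular points. They are nodes, and they form the orbit of $(s_*,t_*)$.
\item Over the splitting field of $W(\cdot,t)$ over $k(t)$, there is a projective transformation $\xi$ carrying the six roots onto $\Omega$.
\end{enumerate}
\end{proposition}

The proof rests on a normal form at $t_*$. Let $\nu$ be the valuation on an algebraic closure of $k((v))$ with $\nu(v)=1$.

\begin{lemma}\label{lem:local}
After a change of the coordinates $(s_0,s_1)$ by an element of $\mathrm{GL}_2(k[[v]])$, the expansion of $W$ at $t_*$ takes the form
\[
W=z_0z_1\sum_{j=0}^4 d_jz_0^{4-j}z_1^j,
\]
where $\nu(d_0)=1$, $\nu(d_4)=0$, and $\nu(d_j)\geq1$ for $j=1,2,3$. If $z=z_1/z_0$ and $\epsilon^4=-d_0/d_4$, then in the coordinate $z/\epsilon$ the six roots of $W$ reduce to the six points of $\Omega$.
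\end{lemma}

\begin{proof}
Write $W$ as a polynomial in an affine coordinate centered at $s_*$, with coefficients in $k[[v]]$. The orders in (A2) are unaffected by multiplying $w$ by a unit or by replacing $u$ with another local parameter. Therefore the constant coefficient has valuation at least $2$, the linear coefficient has valuation $1$, the next three coefficients have positive valuation, and the coefficient in degree five is a unit.

The Newton polygon shows that there are four roots of valuation $1/4$ and one root of valuation at least $1$, the latter defined over $k((v))$. The sixth root reduces to a simple root of $W(\cdot,t_*)$ different from $s_*$, so it too is defined over $k((v))$, by Hensel's lemma. These two rational roots have distinct reductions, and an element of $\mathrm{GL}_2(k[[v]])$ moves them to $0$ and $\infty$, respectively. The other four roots still have valuation $1/4$. Since $W$ is nonzero modulo $v$, this gives the stated valuations of the $d_j$. After substituting $z=\epsilon z'$ and dividing by $-d_0$, the quartic factor reduces to $z'^4-1$.
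\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:branch}]
The discriminant of a binary sextic has degree $10$ in its coefficients, so the discriminant of $W(\cdot,t)$ is a form of degree $20$ in $t$. In the coordinate $z$ of Lemma~\ref{lem:local}, the difference of any two of the five finite roots has valuation $1/4$, and the sixth root has a different reduction from all of them. Hence the discriminant vanishes at $t_*$ to order exactly $5\cdot4\cdot\frac14=5$. By invariance the same holds at each of the four points of $Vt_*$. These account for all $20$ zeros, which proves (1).

At a singular point $(s,t)$ of $W=0$, the point $s$ is a multiple root of $W(\cdot,t)$. By (1) and (A2), this happens only on the orbit of $(s_*,t_*)$. By (A2) again, the lowest-order part of $w$ is $v(\alpha u+\beta v)$ with $\alpha\neq0$. This proves (2).

For (3), let $B\to\P^1_t$ be the smooth projective model of the splitting field, which is separable over $k(t)$ by (1). The cross-ratio of any four of the roots is a rational function on $B$. At each point of $B$ there is a coordinate in which the six roots have distinct reductions: this follows from (1) away from $Vt_*$, and from Lemma~\ref{lem:local} above $Vt_*$. So the cross-ratios have no poles and are constant. Evaluating them at a point above $t_*$ shows that they agree with the corresponding cross-ratios of $\Omega$.
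\end{proof}

\section{The surface as a quotient of a conic bundle}\label{sec:surface}

Let $Y$ be the double cover of $\P^1_s\times\P^1_t$ given by $y^2=W(s,t)$. Its points are represented by triples $(s,t,y)$, where
\[
(s,t,y)\sim(\alpha s,\beta t,\alpha^3\beta y)\qquad\text{for }\alpha,\beta\in k^*.
\]
By Proposition~\ref{prop:branch}, $Y$ is an integral normal surface whose only singularities are four nodes. The group $Q$ acts by $g(s,t,y)=(gs,gt,y)$. Since $-1$ acts trivially, this is an action of $V$, and it permutes the four nodes freely.

Let $X$ be the minimal resolution of $Y/V$. The two projections of $Y$ induce morphisms $\gamma$ and $f$:
\[
\xymatrix{
\P^1_s\ar[d]_u & Y\ar[l]\ar[r]\ar@{-->}[d] & \P^1_t\ar[d]^v\\
\P^1_u & X\ar[l]_{\gamma}\ar[r]^{f} & \P^1_v.}
\]
We write $\Gamma$ and $F$ for the classes of the fibers of $\gamma$ and $f$. The aim of this section is to prove the following statement.

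\begin{proposition}\label{prop:surface}
The surface $X$ is a blow-up of $\P^2$ at ten points, and $4K_X$ is numerically equivalent to $\Gamma-F$. In particular, every section $S$ of $f$ is a smooth rational curve with
\begin{equation}\label{eq:selfint}
S^2=-2-\frac{\Gamma\cdot S-1}{4}.
\end{equation}
\end{proposition}

\subsection{The quotient}

We first locate the fixed points of the action.

\begin{lemma}\label{lem:fixed}
Each involution in $V$ has exactly four fixed points on $Y$. They are smooth points of $Y$, and they lie over the diagonal of $\P^1_s\times\P^1_t$.
\end{lemma}

\begin{proof}
Lift the involution to $g\in Q$, and choose the same coordinates on both factors so that $g=\mathrm{diag}(\sqrt{-1},-\sqrt{-1})$. Then $g$ multiplies $s_0^js_1^{6-j}t_0^lt_1^{2-l}$ by $(-1)^{j+l}$, so $W$ involves only monomials with $j+l$ even. If $t$ is a fixed point of $g$, it follows that $W(\cdot,t)$ is a cubic form in $s_0^2$ and $s_1^2$. Such a $t$ does not lie in the free orbit $Vt_*$, so this sextic has distinct roots, and it therefore vanishes at neither $[1:0]$ nor $[0:1]$.

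Thus $Y\to\P^1_s\times\P^1_t$ is \'etale over the four fixed points of $g$. If $gs=\alpha s$ and $gt=\beta t$, then $g$ acts on the fiber over $(s,t)$ by $y\mapsto\alpha^{-3}\beta^{-1}y$. This is the identity when $\alpha=\beta$, and it exchanges the two points when $\alpha=-\beta$.
\end{proof}

By \eqref{eq:diagonal}, the preimage of the diagonal in $Y$ consists of the two $V$-stable curves
\[
\widetilde\Sigma_\pm=\{(s,s,\pm\Lambda(s))\}.
\]
Each is a section of both projections of $Y$. The strict transforms $\Sigma_\pm\subseteq X$ of their images in $Y/V$ are therefore sections of both $\gamma$ and $f$.

\begin{proof}[Proof of Proposition~\ref{prop:surface}]
By Lemma~\ref{lem:fixed}, the map $Y\to Y/V$ is \'etale outside a finite set. Since $p\neq2$, the surface $Y/V$ has seven singular points, all of them nodes: one comes from the nodes of $Y$, and six come from the twelve fixed points. Hence both $K_Y$ and $K_X$ are pullbacks of $K_{Y/V}$.

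Let $\widetilde\Gamma$ and $\widetilde F$ be the fiber classes of $Y\to\P^1_s$ and $Y\to\P^1_t$. The canonical bundle of $Y$ is the pullback of $\mathcal O(-2,-2)\otimes\mathcal O(3,1)$. So $K_Y=\widetilde\Gamma-\widetilde F$, and $\widetilde\Gamma\cdot\widetilde F=2$ gives $K_Y^2=-4$. The fiber classes on $Y/V$ pull back to $4\widetilde\Gamma$ and $4\widetilde F$. It follows that
\[
4K_X\equiv\Gamma-F\qquad\text{and}\qquad K_X^2=\tfrac14K_Y^2=-1.
\]
Adjunction now gives \eqref{eq:selfint}. In particular, $\Sigma_\pm^2=-2$.

The form $W$ is squarefree, so the quadratic $W(s,\cdot)$ has distinct roots for general $s$. The general fiber of $Y\to\P^1_s$ is thus a smooth conic, and it maps isomorphically to a fiber of $\gamma$. Hence $X$ is rational, of Picard number $10-K_X^2=11$.

It remains to find a birational morphism to $\P^2$. A component of a reducible fiber of $\gamma$ has canonical degree at least $-1$, with equality only for $(-1)$-curves. As $K_X\cdot\Gamma=-2$, the $(-1)$-curves in such a fiber have total multiplicity at least two, so one of them is disjoint from the section $\Sigma_+$. Contract it, and repeat until the Picard number is three. There is then a single reducible fiber, consisting of two $(-1)$-curves, and the image of $\Sigma_+$ still has self-intersection $-2$. Contracting the component that meets this section gives a Hirzebruch surface with a section of self-intersection $-1$, and contracting that section gives $\P^2$.
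\end{proof}

\subsection{The ten points}

The next result is not needed for Theorem~\ref{thm:main}, but it makes the surface concrete.

\begin{proposition}\label{prop:points}
For $p\geq5$, the surface $X$ is the blow-up of $\P^2$ at the ten points listed in the introduction.
\end{proposition}

\begin{proof}
The forms $\tau_i$ satisfy $\sum_i a_i\tau_i^2=0$. Hence the discriminant of the quadratic $W(s,\cdot)$ is a nonzero multiple of
\[
u_0^3\sum_i a_i^{-1}(1-a_iu)\ell_i(u)^2=27\,u_0u_1^2.
\]
The branch points of $u\colon\P^1_s\to\P^1_u$ are given by $u^3=1$. So $\gamma$ has the following five reducible fibers, and no others.

Over a point with $u^3=1$, the corresponding fiber of $Y$ is a smooth conic containing two fixed points of an involution, one on each of $\widetilde\Sigma_\pm$. The fiber of $\gamma$ is therefore a chain $R_++2E+R_-$, where $E^2=-1$, $R_\pm^2=-2$, and $\Sigma_\pm$ meets $R_\pm$.

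Over $u=\infty$, the fiber consists of two $(-1)$-curves. They are exchanged by $y\mapsto-y$, so $\Sigma_+$ meets one of them and $\Sigma_-$ meets the other.

Over $u=0$, the corresponding fiber of $Y$ is a pair of lines through a node. The fiber of $\gamma$ is a chain $E'+R_0+E''$, where $E'$ and $E''$ are $(-1)$-curves. By \eqref{eq:quadratic}, the exceptional curve $R_0$ is the conic $y^2=\frac32v(3u-v)$. It meets $E'$ and $E''$ where $u=0$, and it meets $\Sigma_\pm$ where $u=v$. In the coordinate $m=y/(\sqrt3\,v)$ on $R_0$, with a suitable sign of $\sqrt3$, these points are given by $m^2=-\frac12$ and by $m=\pm1$. In the coordinate $\eta=(m+1)/(m-1)$, the sections $\Sigma_+$ and $\Sigma_-$ therefore meet $R_0$ at $\infty$ and $0$, while $E'$ and $E''$ meet it at the roots of $3\eta^2+2\eta+3$.

Since $\Lambda$ vanishes only where $u=0$, this description also shows that $\Sigma_+$ and $\Sigma_-$ are disjoint. Now contract $E$ and then $R_-$ in each of the first three fibers, contract the component over $u=\infty$ that meets $\Sigma_+$, and contract $E'$ and $E''$. We obtain a Hirzebruch surface on which the images of $\Sigma_+$ and $\Sigma_-$ are disjoint and have self-intersections $-1$ and $1$. Contracting the first to a point $O$ gives $\P^2$, and the second becomes a line. Choose coordinates in which $O=[0:0:1]$, this line is $x_2=0$, and $u=x_1/x_0$. After scaling $x_2$, we also have $\eta=x_2/x_0$ on the image of $R_0$. In these coordinates the ten contractions have the stated centers.
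\end{proof}

\section{The negative curves as sections}\label{sec:sections}

Let $D$ be the generic fiber of $f$, a curve over $k(v)$, so that sections of $f$ correspond to points of $D(k(v))$. Because $V$ acts faithfully on $\P^1_t$, the base change of $D$ to $k(t)$ is the curve $y^2=W(s,t)$. By Proposition~\ref{prop:branch}(3), after adjoining a square root, the transformation $\xi$ lifts to an isomorphism
\[
\theta\colon D_L\longrightarrow C_L
\]
over a finite Galois extension $L$ of $k(v)$ that contains $k(t)$ and the roots of $W$. Let $B$ be the smooth projective curve with function field $L$. Lemma~\ref{lem:frobenius} now produces new sections of $f$ from old ones, and by \eqref{eq:selfint} we only need their degrees against $\Gamma$.

\subsection{The height of a section}

For $P\in D(k(v))$, the $x$-coordinate of $\theta(P)$ is a morphism $B\to\P^1$. We define the {\bf height} of $P$ to be
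\[
h(P)=\frac{\deg x(\theta(P))}{[L:k(t)]}.
\]
In the notation of Lemma~\ref{lem:frobenius}, we have $x(\theta(P_q))=x(\theta(P))^q$, and so
\begin{equation}\label{eq:scaling}
h(P_q)=q\,h(P).
\end{equation}

The point $P$ also determines a $V$-equivariant section of $Y\to\P^1_t$. We write $\psi_P\colon\P^1_t\to\P^1_s$ for its composition with the other projection. If $S$ is the section of $f$ corresponding to $P$, then $u\circ\psi_P=\gamma|_S\circ v$, and hence $\deg\psi_P=\Gamma\cdot S$.

\begin{lemma}\label{lem:height}
Suppose that $P\in D(k(v))$ is not a Weierstrass point, and let $S$ be the corresponding section of $f$. Then
\[
h(P)=\begin{cases}\Gamma\cdot S-\frac12&\text{if }\psi_P(t_*)=s_*,\\[2pt] \Gamma\cdot S+\frac12&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Write $\psi=\psi_P$ and $e=\Gamma\cdot S$. For $b\in B$, let $\nu_b$ be the valuation at $b$, normalized to extend the order of vanishing at its image in $\P^1_t$. Let $n_b$ be the ramification index of $B\to\P^1_t$ at $b$ divided by $[L:k(t)]$, so that the $n_b$ sum to $1$ on each fiber.

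For a binary sextic $G$ over $L$ and a point $\chi\in\P^1(L)$, let $\nu_b(G;\chi)$ be the valuation of $G(\chi)$, computed after scaling both the coefficients of $G$ and the coordinates of $\chi$ to have minimal valuation $0$. This number is unaffected by a change of coordinates that is invertible over the valuation ring. Let $G_0$ be a sextic over $k$ with root set $\Omega$. Then
\begin{equation}\label{eq:sums}
\sum_b n_b\,\nu_b(W;\psi)=6e+2,\qquad \sum_b n_b\,\nu_b(G_0;\xi\psi)=6h(P).
\end{equation}
For the first equality, note that $W(\psi(t),t)$ is a nonzero form of degree $6e+2$, and that $W(\cdot,t)\neq0$ for every $t$. The second equality counts the preimages of $\Omega$ under $\xi\psi=x(\theta(P))$.

We compare the two sums term by term. If $b$ does not lie over $Vt_*$, then $\xi$ carries six points with distinct reductions to six points with distinct reductions. So $\xi$ is invertible over the valuation ring at $b$, and the two terms agree.

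If $b$ lies over $t_*$, we use the coordinate $z$ of Lemma~\ref{lem:local}. By the same reasoning, $\xi$ differs from $z\mapsto z/\epsilon$ by a transformation that is invertible over the valuation ring. The valuation $j$ of $z(\psi)$ is an integer, because $z(\psi)$ lies in $k((v))$ and is neither $0$ nor $\infty$. The normal form of Lemma~\ref{lem:local} gives
\[
\begin{array}{c|c|c}
 &\nu_b(W;\psi)&\nu_b(G_0;\xi\psi)\\ \hline
j\geq1& j+1& j-\frac14\\[2pt]
j\leq0& -j& -j+\frac14
\end{array}
\]
and the first row occurs exactly when $\psi(t_*)=s_*$. Since $W$ is invariant and $\psi$ is equivariant, the same row occurs at all four points of $Vt_*$. Subtracting the sums in \eqref{eq:sums}, we find that $6e+2-6h(P)$ equals $5$ in the first case and $-1$ in the second.
\end{proof}

\subsection{Proof of the main theorem}

We apply Frobenius to the section that comes from the diagonal.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
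By Proposition~\ref{prop:surface}, $X$ is a blow-up of $\P^2$ at ten points. Let $P\in D(k(v))$ correspond to $\Sigma_+$. It is not a Weierstrass point because $\Lambda\neq0$, and $\psi_P$ is the identity. We have $t_*=s_*$ exactly when $r_1=r_2=r_3$. This holds for $p\geq5$, and it fails for $p=3$, where the elements $r_i^2=a_i^{-1}$ are distinct. Lemma~\ref{lem:height} therefore gives $h(P)=c/2$.

Let $q$ be a power of $p^4$, and let $\Sigma_q$ be the section of $f$ corresponding to the point $P_q$ of Lemma~\ref{lem:frobenius}. By \eqref{eq:scaling} we have $h(P_q)=cq/2$. Weierstrass points have height zero, so Lemma~\ref{lem:height} applies to $P_q$ and gives
\[
\Gamma\cdot\Sigma_q=\frac{cq\pm1}{2}.
\]
By \eqref{eq:selfint}, this integer is congruent to $1$ modulo $4$. Since $q\equiv1\pmod 8$, the congruence determines the sign, and for both values of $c$ we obtain $\Gamma\cdot\Sigma_q=1+c(q-1)/2$. Substituting into \eqref{eq:selfint} yields
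\[
\Sigma_q^2=-2-\frac{c\,(q-1)}{8}.
\]

Thus $X$ does not have bounded negativity, and neither does any further blow-up of $X$. This gives counterexamples for every $n\geq10$ and every $\rho\geq11$, while Lemma~\ref{lem:nine} rules them out for $n\leq9$ and $\rho\leq10$.
\end{proof}

\begin{thebibliography}{CvDdB22}

\bibitem[BHK+13]{BHK}
T.~Bauer, B.~Harbourne, A.~L. Knutsen, A.~K\"uronya, S.~M\"uller-Stach, X.~Roulleau, and T.~Szemberg, \emph{Negative curves on algebraic surfaces}, Duke Math. J. \textbf{162} (2013), 1877--1894.

\bibitem[CvDdB22]{CvDdB}
R.~Cheng and R.~van Dobben de Bruyn, \emph{Unbounded negativity on rational surfaces in positive characteristic}, J. Reine Angew. Math. \textbf{783} (2022), 217--226.

\bibitem[Hao19]{Hao}
F.~Hao, \emph{Weak bounded negativity conjecture}, Proc. Amer. Math. Soc. \textbf{147} (2019), 3233--3238.

\bibitem[Har77]{Hartshorne}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer, New York, 1977.

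\bibitem[Kit10]{Kitagawa}
S.~Kitagawa, \emph{Pencils of genus two curves on rational surfaces}, preprint, 2010.

\bibitem[Sam66]{Samuel}
P.~Samuel, \emph{Compl\'ements \`a un article de Hans Grauert sur la conjecture de Mordell}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{29} (1966), 55--62.

\end{thebibliography}

\end{document}
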